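# The Ramsey numbers of degree-monotone paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_k(m)$ be the least $M$ such that, for all $n\ge M$, every $k$-edge-colouring of $K_n$ has a colour class containing a path on $m$ vertices along which the degrees in that class are monotone. Caro, Yuster and Zarb determined $M_k(m)$ up to a factor of 2. We determine it exactly for all but finitely many pairs $(k,m)$. For $m\ge4$ it equals $(m-1)^k+1$ whenever $k\ge4$ or $m>1000$, which disproves their conjecture. For $m=3$ and large $k$ it equals $2^k-\lfloor k/2\rfloor$. We also settle their question on gaps for all but finitely many pairs, and obtain the sharp Nordhaus–Gaddum lower bound for degree-monotone paths in large graphs.

## 1. Introduction

A path $v_1\dots v_m$ in a graph $G$ is *degree-monotone* if $d_G(v_1)\le\dots\le d_G(v_m)$. Let $mp(G)$ be the largest order of such a path. In an edge-colouring, $G_i$ denotes the spanning subgraph of colour $i$. Let $M(m_1,\dots,m_k)$ be the least $M$ such that, for every $n\ge M$, every $k$-colouring of $K_n$ has $mp(G_i)\ge m_i$ for some $i$. Write $M_k(m)$ in the diagonal case, where $k\ge2$ and $m\ge3$.

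**Previous results.** Caro, Yuster and Zarb [3] introduced these numbers. From the Gallai–Roy theorem they obtained

$$M(m_1,\dots,m_k)\le\prod_i(m_i-1)+1. \tag{1}$$

They also proved

$$M_k(m)\ge\frac{(m-1)^k}{2}+\frac{m-1}{2}+1,\qquad \frac34\,2^k+2\le M_k(3)\le2^k-1\quad(k\ge4).$$

They found $M(3,m)=2(m-1)$ and the three diagonal values $M_2(3)=4$, $M_3(3)=8$ and $M_2(4)=7$. To our knowledge these results have not been improved. The corresponding Turán problem was recently solved for large $n$ by Caro and Tuza [2].

Three problems are posed in [3, Section 5].

1. Since $mp$ is not monotone under taking subgraphs, can the set of $n$ for which the path is forced have gaps?
2. Does $M_k(3)/2^k$ converge, and to what?
3. Conjecture: for every $C$, $M_2(m)\le(m-1)^2-C$ for all large $m$.

**New results.**

**Theorem 1.** *Let $m\ge4$ and $k\ge2$. If $k\ge4$ or $m>1000$, then*
$$M_k(m)=(m-1)^k+1.$$
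*Moreover, equality holds in (1) whenever all $m_i\ge4$ and at least two of them exceed $1000$.*

**Theorem 2.** *For all sufficiently large $k$,*
$$M_k(3)=2^k-\lfloor k/2\rfloor.$$

Thus the conjecture is false, and the limit in the second problem is 1. Only finitely many values $M_k(m)$ remain undetermined. The small values above show that both formulas do have exceptions.

**Theorem 3.** *For all but finitely many pairs $(k,m)$, every $K_n$ with $n<M_k(m)$ has a $k$-colouring with no monochromatic degree-monotone path of order $m$.*

Caro, Lauri and Zarb [1] proved that $mp(G)+mp(\overline G)\ge2\sqrt n$ for graphs of order $n$. They gave examples with sum about $\frac52\sqrt n$ and asked whether the lower bound is sharp.

**Corollary 4.** *For $n\ge4\cdot10^6$, the minimum of $mp(G)+mp(\overline G)$ over graphs of order $n$ is $\lceil2\sqrt n\,\rceil$.*

Theorem 1 follows from two explicit colourings (Sections 3 and 4) and a lemma that adds colours (Section 2). Theorem 2 is proved in Sections 5 and 6, and the remaining results in Section 7.

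## 2. Preliminaries

Write $[t]=\{1,\dots,t\}$, and let $d_i(v)$ be the degree of $v$ in colour $i$. A colouring of $K_n$ has *type* $(s_1,\dots,s_k)$ if $mp(G_i)\le s_i$ for all $i$. It is *tight* if also $n=\prod s_i$. By (1), proving Theorem 1 amounts to constructing tight colourings.

A colour is *$s$-graded with gap $g\ge1$* if the vertices can be placed on $s$ levels so that every edge of that colour joins different levels, and its end on the higher level has degree larger by at least $g$ in that colour. Such a colour has $mp\le s$. When no gap is specified, we mean $g=1$.

We use the Chernoff–Hoeffding inequalities [5] and three standard consequences of the max-flow min-cut and integrality theorems [4].

* **(F1)** A matrix with entries between 0 and 1 can be rounded to a $0/1$ matrix so that integer entries are unchanged and every row and column sum changes by less than 1.
* **(F2)** Consider supplies and demands with equal totals on the two sides of a bipartite graph. The demands can be met along its edges if the demand of every set is at most the supply of its neighbourhood.
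* **(F3)** Let $b$ be an integer function with sum 0 on the vertices of a digraph. If at least $\sum_{v\in X}b(v)$ arcs leave every set $X$, then some set of arcs has outdegree minus indegree equal to $b(v)$ at every $v$.

The next lemma is a small modification of the well-known antiregular graph.

**Lemma 5.** *For $t\ge3$ there is a loopless multigraph $H_t$ on $[t]$ with multiplicities $\mu(i,j)\le2$ and degrees $h(1)<\dots<h(t)$, such that $R_t:=h(t)-h(1)\le t$. For $t=3,4$ we have $h(i)=i$.*

*Proof.* Join distinct $i,j$ when $i+j>t$. Vertex $i$ has degree $i$ if $i\le t/2$, and degree $i-1$ otherwise. If the number of vertices above $t/2$ is even, add a perfect matching on them. Otherwise cover them by a two-edge path centred at $t$ and a disjoint matching, and add these edges. Then $h(i)=i$, except that $h(t)=t+1$ in the second case. ∎

Call a tight colouring of type $(s_1,\dots,s_k)$ *$R$-extendable* if:

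* its first colour, red, is $s_1$-graded;
* there are permutations $\pi_1,\pi_2$ of the vertices, with $\pi_1(v)\ne\pi_2(v)$ for all $v$, such that each pair $v\,\pi_j(v)$ is a red edge whose ends differ in red degree by more than $R$.

**Lemma 6.** *Let $t\ge3$ and $R_t\le R$. An $R$-extendable colouring of type $(s_1,\dots,s_k)$ yields one of type $(s_1,\dots,s_k,t)$, in which the new colour is $t$-partite with equal parts.*

*Proof.* Take $t$ copies $V\times\{i\}$ of the colouring. For $i<i'$, $1\le j\le\mu(i,i')$ and $v\in V$, colour the edge from $(v,i)$ to $(\pi_j(v),i')$ red. Give all other edges between copies the new colour.

The degree of $(v,i)$ in the new colour is $(t-1)|V|-h(i)$, so this colour is $t$-graded. The red degree of $(v,i)$ is that of $v$ plus $h(i)$. Since $R_t\le R$, red is still graded by the old levels. Every other colour consists of disjoint copies of its old graph. Finally, let $\pi_1,\pi_2$ act within each copy. ∎

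## 3. A tight colouring with four colours

**Proposition 7.** *For every $s\ge3$ there is an $R_s$-extendable colouring of type $(s,s,s,s)$.*

*Proof.* Take $\mu$, $h$ and $R=R_s$ from Lemma 5. Put $\kappa=2$ if $s=3$ and $\kappa=3$ otherwise, and let $L=\kappa(s-1)$.

The vertices are $(x,y,z,c)\in[s]^4$. A *cell* consists of the $s$ vertices with given $(x,y,z)$. Initially an edge is

* green if its ends differ in $z$;
* red if they agree in $z$ and differ in $x$;
* blue if they agree in $z$ and $x$ and differ in $y$;
* black if they lie in the same cell.

Each colour is regular. The *layer* of an edge between different cells is $c+c'\bmod s$. Each layer induces a perfect matching between any two cells.

We recolour some green perfect matchings. Each is specified by a layer and by shifts modulo $s$, directed from the first set named to the second.

**(a)** Fix $x$ and $y<y'$. Between the sets $(x,y,*,*)$ and $(x,y',*,*)$, the layers and nonzero shifts of $z$ give $s(s-1)$ disjoint green matchings. Recolour $\mu(y,y')+\kappa(h(s)-h(x))$ of them blue. This is possible because $2+\kappa R\le s(s-1)$. That inequality reads $6\le6$ for $s=3$ and $11\le12$ for $s=4$, and follows from $R\le s$ for $s\ge5$.

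**(b)** Fix $x<x'$. Between $(x,*,*,*)$ and $(x',*,*,*)$, use a nonzero layer, any shift of $y$ and a nonzero shift of $z$. There are $s(s-1)^2\ge2L$ such matchings. Recolour $L\mu(x,x')$ of them red.

**(c)** Fix $y<y'$. Between $(*,y,*,*)$ and $(*,y',*,*)$, use layer zero and nonzero shifts of both $x$ and $z$. Recolour $2-\mu(y,y')$ of these $(s-1)^2$ matchings red.

**(d)** Fix $z<z'$. Between $(*,*,z,*)$ and $(*,*,z',*)$, use layer zero, a nonzero shift of $x$ and the zero shift of $y$. Recolour $\mu(z,z')$ of these $s-1$ matchings red.

The four steps use disjoint sets of edges. Up to additive constants, the resulting degrees are

$$d_{\rm red}=Lh(x)-h(y)+h(z),\qquad d_{\rm blue}=h(y)-Lh(x),\qquad d_{\rm green}=-h(z).$$

Green edges change $z$, and blue edges change $y$ while preserving $x$. So both colours are $s$-graded. Black is a disjoint union of copies of $K_s$. Red edges change $x$. For $s\ge4$ we have $L>2R$, so red is graded by $x$.

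For $s=3$ we have $L=2R=4$. The grading of red can then fail only on an edge between cells $(x,1,3)$ and $(x+1,3,1)$. For a given $(x,x')$, such edges lie in at most 2 of the 12 matchings in (b), of which we need at most 8. For a given $(y,y')$, they lie in at most 1 of the 4 matchings in (c), of which we need at most 2. They do not occur in (d) or among the initial red edges. So we can avoid them.

Finally, let $\pi_1,\pi_2$ shift $x$ by $\pm1$ modulo $s$ and fix the other coordinates. These give red edges with degree difference at least $L>R$. ∎

## 4. A tight colouring with two colours

**Proposition 8.** *For all $a,b\ge1000$ there is an $a$-extendable red–blue colouring of type $(a,b)$ whose vertex set is partitioned into blue cliques of order $b$.*

*Proof.* Put

$$\varepsilon=\tfrac1{50},\quad \ell=\lfloor a/5\rfloor,\quad t=a-2\ell,\quad p=\lfloor b/4\rfloor,\quad q=b-p,\quad \rho=q/p.$$

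Then $\ell\ge200$, $3\ell\le t\le3\ell+4$, $p\ge250$ and $3\le\rho\le3.012$.

Take disjoint *cells* $B_1,\dots,B_a$ of size $p$ and $T_1,\dots,T_a$ of size $q$. Each cell is a blue clique. Edges between two $B$-cells or two $T$-cells are red. We colour the remaining edges so that blue degrees strictly decrease from cell to cell in the order

$$B_1,\dots,B_{t+\ell};\quad T_1,\dots,T_t;\quad T_{t+1},B_{t+\ell+1},T_{t+2},B_{t+\ell+2},\dots,T_{t+\ell},B_a;\quad T_{t+\ell+1},\dots,T_a. \tag{2}$$

**A fractional colouring.** Split $[a]$ into consecutive intervals $I,J,K$ of sizes $t,\ell,\ell$. For $j\in[\ell]$ and $x\in I\cup J$, define

$$\Gamma_j=1-\rho+\rho\bigl(\ell+\varepsilon(\ell-j+\tfrac12)\bigr),\qquad V_j=\frac{\Gamma_j-\ell-j+1}{t},\qquad U_x=\tfrac12\mathbf 1_{x\in I}+\frac{2\varepsilon(t+\ell-x)}{\ell}.$$

We have $3\ell-2\le\Gamma_j\le3.1\ell$, so $0<V_j<1$. Also $0\le U_x<1$. The sums $V=\sum V_j$ and $U=\sum U_x$ satisfy

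$$V\ge\frac{\ell}{t}\Bigl(\frac32\ell+\frac32\varepsilon\ell-\frac32\Bigr)\ge\frac\ell2,\qquad U\le\frac t2+\frac{\varepsilon(t+\ell)^2}{\ell}\le1.9\ell. \tag{3}$$

Give every edge between $B_x$ and $T_y$ a blue weight $W(x,y)$. For $y\le x$, let $W(x,y)=0$ if $x\in K$ and $y\le x-\ell$, and let $W(x,y)=1$ otherwise. For $x<y$, let

$$W(x,y)=\begin{cases}1-\varepsilon&x,y\in I,\\ 1&x,y\in J,\\ \varepsilon&x,y\in K,\\ V_{y-t}&x\in I,\ y\in J,\\ U_x&x\in I\cup J,\ y\in K.\end{cases}$$

The row sums $\beta_x$ and column sums $\gamma_y$ are as follows.

| Index in | $\beta_x$ | $\gamma_y$ |
|---|---|---|
| $I$ | $t+V+\ell/2+2\varepsilon\ell+\varepsilon(t-x)$ | $t+\ell-\varepsilon(y-1)$ |
| $J$ | $t+\ell+2\varepsilon(t+\ell-x)$ | $\Gamma_{y-t}$ |
| $K$ | $\ell+\varepsilon(a-x)$ | $U+\ell-(1-\varepsilon)(y-t-\ell-1)$ |

The weighted blue degree is $P_x=p-1+q\beta_x$ on $B_x$, and $Q_y=q-1+p\gamma_y$ on $T_y$. It drops by at least $\varepsilon p\ge5$ at every step of (2), for the following reasons.

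Within the first, second and fourth groups of (2), this follows from the table and $V\ge\ell/2$. Within the third group every drop is $\varepsilon q/2$, because $Q_{t+j}=P_{t+\ell+j}+\varepsilon q/2$. At the three transitions, the table and (3) give

$$P_{t+\ell}-Q_1=(q-p)(t+\ell-1),\qquad Q_t-Q_{t+1}\ge0.8p\ell,\qquad P_a-Q_{t+\ell+1}\ge p(0.1\ell-2).$$

**Rounding.** Apply (F1) to the $ap\times aq$ matrix of edge weights. Colour an edge blue if its entry becomes 1, and red otherwise. If one cell lies $r\ge1$ places after another in (2), its vertices have blue degrees smaller by at least $5r-2\ge3r$. Their red degrees are larger by the same amounts.

**Red paths.** A red edge between $B_x$ and $T_y$ has $W(x,y)<1$. So either $x<y$, in which case $B_x$ precedes $T_y$, or $x\in K$ and $y\le x-\ell$, in which case $T_y$ precedes $B_x$. Along every red edge, therefore, the red degree increases with the index of the cell. Thus red is $a$-graded.

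**Blue paths.** A blue edge between different cells joins some $B_x$ and $T_y$ with $W(x,y)>0$. In every such case $B_x$ precedes $T_y$. Traverse a blue degree-monotone path in the direction of non-increasing degree. It can change cells only by passing from a $B$-cell to a $T$-cell, so it does so at most once. Its order is at most $p+q=b$.

Since $W(x,x)=1$, each $B_x\cup T_x$ is a blue clique. For extendability, let $\pi_1,\pi_2$ shift the indices of the $B$-cells and of the $T$-cells by $\lfloor a/2\rfloor$ and $\lfloor a/2\rfloor+1$ modulo $a$. The red degree differences are at least $3(a/2-1)>a$. ∎

**Proof of Theorem 1.** For $k\ge4$, apply Lemma 6 repeatedly to Proposition 7, with $t=s=m-1$. For the other assertions, let $a\ge b\ge1000$ be the two largest numbers $m_i-1$. Start from Proposition 8 and add the remaining colours by Lemma 6, using $R_t\le t\le a$. In each case (1) gives the matching upper bound. ∎

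## 5. Paths of order three: the upper bound

In this section and the next, $N=2^k$ and all asymptotics refer to $k\to\infty$.

**Proposition 9.** *If $k$ is large and $0\le D\le k/2$, then $K_{N-D}$ has no $k$-colouring of type $(2,\dots,2)$.*

*Proof.* Suppose it has one, and put $n=N-D$.

**Embedding in the cube.** In $G_i$, an edge with ends of equal degree must be an isolated edge. Let $T_i$ be the set of vertices in isolated edges. Every other vertex has only neighbours of smaller degree or only neighbours of larger degree. Let $A_i$ be the set of non-isolated vertices of the first kind, and let $B_i$ be the complement of $A_i\cup T_i$. Every non-isolated edge joins $A_i$ to $B_i$.

Put $x_i=1$ on $A_i$ and $x_i=0$ on $B_i$, and give the ends of each isolated edge opposite values. This identifies the vertices with distinct points of $\{0,1\}^k$, since an edge of colour $i$ joins points differing in coordinate $i$.

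Call the $D$ unused points *holes*. Let $Z\ge D-1$ be the total number of zeros in the holes. Counting bits gives

$$\sum_i(|B_i|-|A_i|)=kD-2Z.$$

Call a vertex *ordinary* if its Hamming distance from every hole exceeds 2. All but $O(k^3)$ vertices are ordinary. If an ordinary $v$ lies in $T_i$, its unique neighbour in colour $i$ is $v\oplus e_i$. It cannot also lie in another $T_j$, because the edge from $v$ to $v\oplus e_i\oplus e_j$ has colour $i$ or $j$. Hence, if $u$ vertices lie in no $T_i$, then $\sum_i|T_i|=n-u+O(k^4)$ and

$$2\sum_i|A_i|=(k-1)n+u+O(k^4). \tag{4}$$

**A degree inequality.** Weight each edge between $A_i$ and $B_i$ by the reciprocal of the degree of its end in $B_i$. Summing the weights gives

$$|B_i|\ge\sum_{v\in A_i}\frac{d_i(v)}{d_i(v)-1}\ge|A_i|+\sum_{v\in A_i}\frac1{d_i(v)}.$$

Set

$$d=\frac n{k-1},\qquad Q=\sum_i\sum_{v\in A_i}\frac{(d_i(v)-d)^2}{d_i(v)\,d^2}.$$

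Use the identity $1/t=2/d-t/d^2+(t-d)^2/(td^2)$, equation (4), and the bound $\sum_i\sum_{v\in A_i}d_i(v)\le n^2/2$. They give

$$kD-2Z\ge\frac{(k-1)^2}2+\frac{(k-1)u}n+Q-o(1). \tag{5}$$

The left side is at most $(k-2)D+2$, so $D\le(k-1)/2$ is impossible. Thus $D=k/2$. If $Z\ge D$, the left side is at most $(k-1)^2/2-1/2$, which is also impossible. Hence $Z=D-1$.

The holes are therefore the all-ones point $\mathbf 1$ and the points $\mathbf 1\oplus e_i$ for $i$ in some set $I$ of size $D-1$. Moreover, (5) now gives

$$u=O(N/k),\qquad Q\le2. \tag{6}$$

We exclude this last configuration by a parity count.

**Degrees next to $\mathbf 1$.** For $i\notin I$, let $t_i=d_i(\mathbf 1\oplus e_i)$. If $t_i>d$, this vertex lies in $B_i$ and has $t_i$ neighbours in $A_i$, each of degree greater than $t_i$. The function $(t-d)^2/t$ increases for $t\ge d$, so colour $i$ contributes at least $(t_i/d-1)^2$ to $Q$. By (6) and Cauchy–Schwarz,

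$$\sum_{i\notin I}t_i\le d\bigl(k/2+1+\sqrt{2k}\bigr)=(1/2+o(1))N. \tag{7}$$

**Parity of the isolated edges.** Call a point *even* if it has an even number of zeros. Call an edge of the cube *even* if its upper end is even. The isolated edges of the graphs $G_i$ with two ordinary ends form a matching in the cube. By (6), it misses only $O(N/k)$ points.

Let $|x|$ be the number of ones in $x$, and let $\psi(x)=(-1)^{k-|x|}(|x|-k/2)$. This function sums to 0 over the cube, to 1 over each even edge, and to $-1$ over each odd edge. Also $\sum_x\psi(x)^4=O(Nk^2)$. Apply Hölder's inequality on the missed points. The numbers of even and odd edges in the matching differ by at most

$$O\bigl((N/k)^{3/4}(Nk^2)^{1/4}\bigr)=o(N).$$

Only $O(k^4)$ isolated edges lie outside the matching. So at most $(1/4+o(1))N$ even cube edges are isolated edges of their colour.

**The contradiction.** For $c\in\{0,1\}$, let $E_i^c$ and $O_i^c$ be the sums of $d_i(v)$ over the even and odd vertices, respectively, with $x_i(v)=c$. Since $G_i$ is bipartite, $E_i^0+O_i^0=E_i^1+O_i^1$. There are $D-2$ more even vertices than odd ones, and each vertex has total degree $n-1$. Therefore

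$$\sum_i(E_i^1-O_i^0)=\frac12\sum_i(E_i^0+E_i^1-O_i^0-O_i^1)=\frac{(D-2)(n-1)}2\le\Bigl(\frac k4-1\Bigr)N. \tag{8}$$

Give holes degree 0. The left side of (8) is then a sum over the $kN/4$ even cube edges. An edge in direction $i$ contributes the $i$-degree of its upper end minus that of its lower end.

Only the $k$ even edges at $\mathbf 1$ meet a hole, and together they contribute $-\sum_{i\notin I}t_i$. Every other even edge contributes at least 1, unless it is an isolated edge of its colour, when it contributes 0. By (7), the total is at least $(k/4-1/4-1/2-o(1))N$. This contradicts (8). ∎

## 6. Paths of order three: the construction

**Proposition 10.** *If $k$ is large and $(k+1)/2\le D\le k+1$, then $K_{N-D}$ has a $k$-colouring of type $(2,\dots,2)$.*

Together with Proposition 9 and (1), the case $D=\lfloor k/2\rfloor+1$ proves Theorem 2. The other values of $D$ are used in Section 7.

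To prove the proposition, we prescribe all degrees, approximate them by a random colouring, and remove the errors using flows. Put $n=N-D$ and $K=k-4$. Colours $1,\dots,K$ are *outer*, and the other four are *inner*.

### Step 1: vertices and approximate degrees

Start with all triples $(w,y,c)\in\{0,1\}^K\times\{0,1\}^3\times\{0,1\}$. Vertices with the same $w$ form a *fibre*. Two vertices with the same $(w,y)$ are *twins*.

Choose a set $Z$ of $D-2$ of the $k-1$ coordinates of $(w,y)$. If $2D=k+1$, let $Z$ contain exactly one coordinate of $y$. Delete both vertices with $(w,y)=\mathbf 1$. For each $j\in Z$, delete one vertex with $(w,y)=\mathbf 1\oplus e_j$. This leaves $n$ vertices.

Among these vertices, the excess of zeros over ones in a coordinate of $(w,y)$ is $D-2$ if the coordinate lies in $Z$, and $D$ otherwise. Let $\delta_i$ be the excess for $w_i$, and let $\Delta$ be the sum of the three excesses for $y$. Put

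$$\Phi=\sum_{i\le K}\frac1{\delta_i}+\frac9\Delta,\qquad \lambda=\frac2\Phi.$$

The reciprocals of all $k-1$ excesses sum to $(k+1)/D$. By convexity, $\Phi\le(k+1)/D$. If $2D>k+1$, this is at most $2-1/D$. If $2D=k+1$, then

$$2-\Phi=\frac2D+\frac1{D-2}-\frac9{3D-2}=\frac8{D(D-2)(3D-2)}.$$

In both cases $\lambda-1=\Omega(k^{-3})$ and $\lambda=O(1)$.

Choose integers

$$\theta_i=\frac{\lambda N}{2\delta_i}+O(k)\quad(i\le K),\qquad \theta_*=\frac{3\lambda N}{2\Delta}+O(k),\qquad\text{with}\quad \sum_{i\le K}\theta_i+3\theta_*=n-2.$$

Put $\theta_i=\theta_*$ for inner $i$. Every $\theta_i$ is $(1+o(1))N/k$.

### Step 2: distributions on the outer colours

For $0\ne z\in\{0,1\}^K$, let $C(z)=\{i\le K:z_i=1,\ z_{i-2}=0\}$. Coordinates with index $0$ or $-1$ are read as 0. The set $C(z)$ contains the first nonzero coordinate of $z$.

Let $\eta(z)$ be the indicator of $z_{K-1}=z_K=0$. Put $\beta=32\theta_*/N=O(1/k)$ and $r(z)=16-6\beta\eta(z)$.

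We claim that there are probability distributions $(q_i(z))_{i\in C(z)}$, extended by zero outside $C(z)$, such that

$$q_i(z)\ge k^{-3}\quad(i\in C(z)),\qquad \sum_{z\ne0}r(z)q_i(z)=\theta_i+O(k). \tag{9}$$

Give $z$ supply $r(z)$. The total supply is $N-3\theta_*+O(1)$, so we can give the outer colours demands $\theta_i+O(k)$ with the same total. First send $r(z)/k^3$ from each $z$ to each $i\in C(z)$. The remaining supplies lie between 8 and 16, and the remaining demands lie between $N/(2k)$ and $2N/k$. We check (F2) for a nonempty set $T$ of outer colours.

* If $|T|\le k/16$, its demand is at most $N/8$. Any one colour has at least $2^K/4$ neighbours, with total supply at least $N/8$.
* If $|T|>k/16$ and $T\ne[K]$, choose $|T|/2$ or more of its colours with no two differing by 2. Their conditions $i\in C(z)$ involve disjoint coordinates. So the supply outside the neighbourhood of $T$ is at most $N(3/4)^{k/32}$. This is less than the demand outside $T$.
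* If $T=[K]$, equality holds.

This proves (9).

### Step 3: idle colours

We give each fibre $w$ an *idle* inner colour $\tau(w)$. The other $k-1$ colours are *active* there. Each vertex has a *bit* $x_i$ for every active colour $i$. For outer $i$, it is $w_i$. The three active inner colours, in increasing order, have bits $y_1,y_2,y_3$.

Distribute the four idle colours as evenly as possible among the fibres that lost vertices. For inner $i$, let $\delta_i$ be the number of vertices with $x_i=0$ minus the number with $x_i=1$. It is already determined, since intact fibres contribute 0. We have $\delta_i=3D/4+O(1)$, and these four numbers sum to $\Delta$. Hence

$$\alpha_i=1-3\delta_i/\Delta=1/4+O(1/k)$$

defines a probability distribution on the inner colours.

Choose the remaining $\tau(w)$ independently from this distribution. By Hoeffding's inequality and a union bound, we may fix a choice with the following properties, each up to an additive error $O(N^{2/3})$.

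* In each subcube of $\{0,1\}^K$ obtained by fixing at most four coordinates, the number of fibres with idle colour $j$ is $\alpha_j$ times the size of the subcube.
* For every $w$, outer $i$ and inner $j$, the sum of $q_i(z)\eta(z)$ over $z\ne0$ with $\tau(w\oplus z)=j$ is $\alpha_j$ times its sum over all $z\ne0$.

Let $n_i$ be the number of vertices at which $i$ is active. By the choice of the $\alpha_j$, every colour satisfies

$$\delta_i\theta_i=\lambda n_i/2+O(N^{2/3}). \tag{10}$$

### Step 4: exact target degrees

For outer $i$, define the target $f_i=\theta_i+w_i-w_{i-2}$. For the inner colours with bits $y_1,y_2,y_3$, define the respective targets

$$\theta_*+y_1+y_2-y_3-w_{K-1}-w_K,\qquad \theta_*+y_2-y_1,\qquad \theta_*+y_3-2y_2.$$

The targets at a vertex sum to $n-2$. At each vertex whose twin was deleted, add 1 to the target of some colour with bit 1. Now $\sum_i f_i(v)$ is the number of non-twin pairs containing $v$.

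Colour $i$ is *permitted* on a pair if it is active at both ends, the two bits $x_i$ differ, and the end with bit 1 has the larger $f_i$. We record two facts.

**(P1)** Partition the vertices where $i$ is active into *$i$-classes*. For outer $i$, classify by $w_{i-2}$. For inner $i$, classify by $\tau(w)$, $w_{K-1}$, $w_K$, and the two coordinates of $y$ other than $x_i$. Then $i$ is permitted on every pair with different bits $x_i$ in one $i$-class. In particular, colour $j\in\{1,2\}$ is permitted whenever $w_j$ differs.

**(P2)** Every non-twin pair in a fibre has a permitted inner colour. Indeed, let $(a_1,a_2,a_3)\in\{-1,0,1\}^3$ be the difference of its $y$-vectors. If $a_2=0$, use the third active inner colour when $a_3\ne0$, and the first otherwise. If $a_2\ne0$, we may assume $a_2=1$. Use the second when $a_1\ne1$, and the first when $a_1=1$.

To be degrees of a bipartite graph, the targets must have zero *surplus*

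$$\sigma_i=\sum_{x_i(v)=0}f_i(v)-\sum_{x_i(v)=1}f_i(v).$$

Pair the vertices by flipping the bit $x_i$. With (10), this gives

$$\sigma_i=\delta_i\theta_i-n_i/2+O(k)=(\lambda-1)n_i/2+O(N^{2/3}). \tag{11}$$

Also $\sum_i\sigma_i$ is even, since the sum of all targets is twice the number of non-twin pairs.

A *move* at a vertex with $x_i=0$ and $x_j=1$ lowers $f_i$ by 1 and raises $f_j$ by 1. It preserves the sum of the targets at that vertex, keeps permitted colours permitted, and lowers both $\sigma_i$ and $\sigma_j$ by 1. We make two rounds of moves.

For each $i\ge3$, set $(j,j')=(2,1)$ if $i=3$, and $(j,j')=(1,2)$ otherwise. Split the $i$-classes into nonempty *$i$-blocks* according to $w_{j'}$ and $w_j\oplus x_i$. There are $O(1)$ blocks for each $i$, and each has $\Omega(N)$ vertices with either bit. In every $i$-block, *mark* $\lceil N/k^6\rceil$ vertices with $x_i=0$ and $w\ne0$. At each of them make six moves that lower $f_i$. The original values of $f_i-\theta_i$ lie between $-3$ and $2$, so we obtain:

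**(P3)** Colour $i$ is permitted between every vertex marked for $i$ and every vertex with $x_i=1$.

This first round has $O(N/k^5)$ moves. By (11) and $\lambda-1=\Omega(k^{-3})$, the surpluses remain positive, are $O(N)$, and lie within a factor 2 of each other. Their sum is even and none exceeds the sum of the others. So they are the degrees of a loopless multigraph on $[k]$: repeatedly join two vertices with the largest remaining demands.

In the second round, make one move for each edge $ij$ of this multigraph. For each pair $i<j$, spread these moves evenly over the $\Omega(N)$ vertices with $x_i=0$ and $x_j=1$. At the end,

$$\sigma_i=0\quad\text{and}\quad f_i(v)=\theta_i+O(k^2)\qquad\text{for all }i\text{ and all }v\text{ at which }i\text{ is active}. \tag{12}$$

It now suffices to give the non-twin pairs permitted colours with degrees exactly $f_i(v)$. We then give each twin pair its idle colour. Each $G_i$ will be the disjoint union of a 2-graded graph, isolated edges and isolated vertices, so $mp(G_i)\le2$.

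### Step 5: a random approximation

Colour the non-twin pairs within fibres by (P2). Colour pairs in different fibres $w,w'$ independently, as follows. Put $z=w\oplus w'$.

Suppose that $\tau(w)=\tau(w')$, that $\eta(z)=1$, and that the two $y$-vectors differ in exactly one coordinate. Then use the corresponding inner colour with probability $\beta/\alpha_{\tau(w)}=O(1/k)$. Every pair that has not received an inner colour receives outer colour $i$ with probability $q_i(z)$. By (P1), all colours used are permitted.

Consider a vertex in fibre $w$, with idle colour $j$. By Step 3, its expected degree in an active inner colour is

$$2\cdot\alpha_j2^{K-2}\cdot\beta/\alpha_j+O(N^{2/3})=\theta_*+O(N^{2/3}).$$

By Step 3 and (9), its expected degree in outer colour $i$ is

$$\sum_{z\ne0}q_i(z)\Bigl(16-\frac{6\beta}{\alpha_j}\eta(z)\mathbf 1_{\tau(w\oplus z)=j}\Bigr)+O(k)=\theta_i+O(N^{2/3}).$$

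Thus, with high probability, all degrees are within $O(N^{2/3})$ of their targets.

### Step 6: exact correction

Independently give each pair in different fibres an *index*. Each of $3,\dots,k$ has probability $\gamma=N^{-1/6}$, and index 2 has the remaining probability. With high probability, every vertex lies in $O(kN^{5/6})$ pairs of index at least 3.

We need an expansion estimate. Consider a random digraph on at most $N$ vertices, with different unordered pairs independent. Suppose its vertices are divided into at least two parts, each of size at least $M$. Say that one part *points to* another if every arc from the first to the second is present with probability at least $p$. Assume that this relation is strongly connected and that $pM^2/N\ge\sqrt N$. Then, with probability $1-o(1/k)$,

$$\text{at least }\ \frac{pM^2}{4N}\min(|X|,|X^c|)\ \text{ arcs leave every set }X. \tag{13}$$

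To see this, put $m=\min(|X|,|X^c|)$ and count the pairs from $X$ to $X^c$ whose first part points to their second. If $X$ contains at most half of every part, or more than half of every part, there are at least $mM/2$. Otherwise a part of the second kind points to one of the first kind, giving at least $M^2/4$ pairs. In each case there are at least $mM^2/(2N)$. Chernoff's bound and a union bound over at most $2N^m$ sets for each $m$ give (13).

**Correcting a colour $i\ge3$.** Define a digraph on the vertices where $i$ is active. For a pair $uv$ of index $i$ with $x_i(u)=0$ and $x_i(v)=1$, include

* the arc $u\to v$ if the pair has colour 1 or 2 and $i$ is permitted on it;
* the arc $v\to u$ if the pair has colour $i$ and its ends differ in $w_1$ or $w_2$.

*Using* an arc of the first kind means recolouring its pair with $i$. Using one of the second kind means recolouring its pair with a permitted colour from $\{1,2\}$.

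Split each $i$-block into three parts: its marked vertices, its other vertices with bit 0, and its vertices with bit 1. Take $M=N/k^6$ and $p=\gamma/(2k^3)$, and recall $j,j'$ from Step 4.

Within a block, vertices with different bits differ in $w_j$. Their pair receives each of the colours $i$ and $j$ with probability at least $1/(2k^3)$. So each bit-0 part and the bit-1 part point to each other. By (P3), the marked part also points to the bit-1 part of every block with the other value of $w_{j'}$. Both values of $w_{j'}$ occur, so the relation is strongly connected.

By (13), at least $N^{3/4}\min(|X|,|X^c|)$ arcs leave every set $X$. The function

$$b(v)=(-1)^{x_i(v)}\bigl(f_i(v)-d_i(v)\bigr)$$

is $O(N^{2/3})$. It has sum 0, by (12) and because $G_i$ is bipartite. So (F3) applies. Using the arcs it supplies makes every degree in colour $i$ equal to its target. The corrections for different $i\ge3$ use disjoint pairs and do not affect one another.

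**Correcting colours 1 and 2.** Since the targets at each vertex have the correct sum, we now have

$$e(v):=f_1(v)-d_1(v)=d_2(v)-f_2(v)=O(kN^{5/6}).$$

By (12) and bipartiteness, $\sum_v(-1)^{w_1}e(v)=\sum_v(-1)^{w_2}e(v)=0$. Adding and subtracting these equations shows that $(-1)^{w_1}e(v)$ has sum 0 on each of the sets $\{w_1=w_2\}$ and $\{w_1\ne w_2\}$.

Within either set, both colours are permitted on all pairs $uv$ with $w_1(u)=0$ and $w_1(v)=1$. For such a pair of index 2, include the arc $u\to v$ if its colour is 2, and the arc $v\to u$ if its colour is 1. These pairs have not been recoloured. So (13) applies, with the two parts given by $w_1$, with $M=N/5$ and with $p=1/(4k^3)$.

Since $kN^{5/6}=o(N/k^3)$, we may apply (F3) to $(-1)^{w_1}e(v)$ on each set. Interchange colours 1 and 2 on the arcs it supplies.

All the required random events hold together with high probability. The resulting colouring uses only permitted colours and has exactly the target degrees. This proves Proposition 10, and with it Theorem 2. ∎

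## 7. There are no gaps

Fix $s=m-1$ and put $g=\binom s2$. Intervals in this section are intervals of integers. Let $F_k$ be the set of $n\ge0$ for which $K_n$ has a $k$-colouring of type $(s,\dots,s)$. Then $F_1=[0,s]$ and $F_k\subseteq F_{k+1}$.

We use the construction from [3]: a sum of at most $s$ distinct members of $F_k$ belongs to $F_{k+1}$. To see this, join the corresponding colourings completely in a new colour, which is graded by the sizes of the parts. It has the following consequence.

**(J1)** If $F_k$ contains intervals $[a_j,a_j+\lambda]$ for $j\in[s]$, not necessarily distinct, and $\lambda\ge s-1$, then
$$F_{k+1}\supseteq\Bigl[\sum_ja_j+g,\ \sum_ja_j+s\lambda-g\Bigr].$$

Indeed, sort the $a_j$ increasingly and start with the summands $a_j+j-1$. For $j=s,s-1,\dots,1$, raise the $j$th summand one unit at a time to $a_j+\lambda-(s-j)$. The summands stay distinct throughout.

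Let $[0,e_k]$ be the longest initial interval of $F_k$. Subset sums of $[s]$ give $F_2\supseteq[0,g+s]$. So (J1) yields

$$e_{k+1}\ge se_k-g. \tag{14}$$

We need one more operation.

**(J2)** Suppose colour $i$ has maximum degree at most $n-Q$ in a colouring of $K_n$. Add $r<Q$ vertices, joined to all old vertices in colour $i$ and to each other in other colours. Then $mp(G_i)$ increases by at most 1.

Indeed, all old degrees rise by $r$ and remain below $n$, the degree of the new vertices. A path with non-decreasing degrees must therefore stop when it reaches a new vertex.

### Long paths

First let $a\ge b\ge2000$. We show that every $K_n$ with $n\le ab$ has a colouring of type $(a,b)$.

If $n<1000b\le\binom{b+1}2$, write $n$ as a sum of distinct members of $[b]$. Take blue cliques of these sizes and join them in red. Otherwise write $n=a'b+r$ with $a'\ge1000$ and $0\le r<b$, and apply Proposition 8 to $(a',b)$. If $r>0$, then $a'<a$, and we add a blue $K_r$ by (J2).

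**Proof of Corollary 4.** Choose $a-b\in\{0,1\}$ with $a+b=\lceil2\sqrt n\,\rceil$. Then $b\ge2000$ and $ab=\lfloor(a+b)^2/4\rfloor\ge n$. A colouring of $K_n$ of type $(a,b)$ attains the lower bound from [1]. ∎

For $s\ge2000$, we now prove $F_k=[0,s^k]$ for all $k\ge2$ by induction. The case $k=2$ was just proved. For $k\ge3$, (14) covers all $n\le s^k-g$, and Theorem 1 covers $n=s^k$.

Every remaining $n$ has the form $(s-1)s^{k-1}+r$ with $0<r<s^{k-1}$. Proposition 8 and Lemma 6 give a tight colouring of type $(s,\dots,s,s-1)$ whose last colour has parts of size $s^{k-1}$. Apply (J2) to that colour, and colour the new $K_r$ by the induction hypothesis.

### Many colours

To finish the proof of Theorem 3, it suffices to show that $F_k$ is an interval for each fixed $s\ge2$ and all large $k$. Let $n_k=\max F_k$, whose value is given by Theorems 1 and 2. We first show that, for large $k$,

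$$F_k\supseteq[sn_{k-1}-g+1,\ n_k]. \tag{15}$$

For $s=2$, this follows from Proposition 10, since $2n_{k-1}\ge2^k-k-1$.

For $s\ge3$, we build a tight colouring that survives the deletion of any $g-1$ or fewer vertices. Take copies of the colouring in Proposition 7, indexed by $w\in[s]^{k-4}$. Join copies $w,w'$ in the $j$th new colour, where $j$ is the last coordinate in which they differ. Then make two changes.

* Suppose $w,w'$ differ in coordinate $k-4$ and in at least one other. Whenever $u,v$ lie in different cells, give $(u,w)(v,w')$ the original colour of $uv$. This keeps the new colours regular. It multiplies all red, blue and green degrees by $B=1+(s-1)(s^{k-5}-1)$.
* Suppose $w,w'$ differ only in coordinate $j$, with $w_j<w'_j$. Recolour red $g\mu(w_j,w'_j)$ matchings of the form $(v,w)\mapsto(\pi(v),w')$. Choose the maps $\pi$ from the $s(s-1)=2g$ translations of $(x,y,z,c)$ that change $x$ and fix $y$ and $z$.

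The $j$th new colour now has degree equal to a constant minus $gh(w_j)$, so it is graded with gap $g$. Blue and green have gap $B$, and red has gap at least $B-gks$. For large $k$, all these gaps are at least $g$. Black is still a disjoint union of copies of $K_s$. Deleting fewer than $g$ vertices therefore preserves the type, which proves (15).

Let $[c_k,n_k]$ be the longest interval of $F_k$ ending at $n_k$. By (15), its length $n_k-c_k$ is at least $s-1$ for large $k$. Combining (J1) with (15) gives

$$c_{k+1}\le sc_k+g. \tag{16}$$

Moreover, $n_k-c_k\to\infty$. For $s=2$, this follows from Proposition 10. For $s\ge3$, it follows from (16), since $n_k=s^k$ and the initial length is at least $g-1>s/2$.

Fix a large $k_0$ such that, with $c=c_{k_0}$, the set $F_{k_0}$ contains both $[0,s+1]$ and $[c,c+s+1]$. Put $g_j=s(s^j-1)/2$. By induction on $j$, (J1) gives

$$F_{k_0+j}\supseteq[ic+g_j,\ ic+g_j+s+s^j]\qquad(0\le i\le s^j).$$

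Once $s^j\ge c$, these intervals cover $[g_j,\ s^jc+g_j]$. By (14) we have $e_{k_0+j}\ge g_j$, and by (16) we have $c_{k_0+j}\le s^jc+g_j$. Hence $F_{k_0+j}=[0,n_{k_0+j}]$ for all large $j$. This proves Theorem 3. ∎
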